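\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{An exact generalized second law and the optimal horizon entropy for interacting $f(T)$ gravity in non-flat universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the generalized second law (GSL) on the apparent horizon of open and closed FRW universes in interacting $f(T)$ gravity, with matter at the horizon temperature and of arbitrary pressure. Write the interaction as $Q=3\gamma H(\rho+p)$. For $f'+2Tf''>0$ and constant $|\gamma|<1$ we construct, in a finite range of spatial curvature, the unique horizon entropy whose total entropy production is an exact square vanishing in de Sitter space. It is the largest entropy compatible with the GSL, and we compute its leading curvature correction. For curvature of any size and time-dependent $\gamma$, we give conditions for the existence of an entropy obeying the GSL which are necessary and sufficient apart from borderline cases. The customary entropy $Af'/4G$ violates the GSL, even for dust, near every regular de Sitter vacuum with $f''\neq0$. For the exponential model, an elementary entropy obeys it during the whole history of open, flat and closed universes.
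\end{abstract}
\maketitle

\section{Introduction}

The late acceleration of the universe can be obtained without dark energy if the torsion scalar $T$ in the teleparallel Lagrangian is replaced by a function $f(T)$ \cite{ft}. A standard test of such a theory is the generalized second law (GSL): the entropy $S_A$ of the apparent horizon plus the entropy $S_m$ of the enclosed matter should not decrease. General relativity passes this test for every equation of state and every spatial curvature. With matter at the horizon temperature, its total entropy production is a perfect square \cite{Jamil}.

In $f(T)$ gravity the horizon entropy is not known in advance. Miao, Li and Miao \cite{Miao} found that $Af'/4G$ is an approximate black hole entropy when $f''$ is small. Karami and Abdolmaleki \cite{KAR} used it to test flat models, and emergent universes were treated in Ref.~\cite{Ghosh}. Herrera \cite{Herrera} included curvature and an interaction $Q$ between matter and torsion. He concluded that $T_A\dot S_{Total}$ increases by $4\pi R^3Q/3$, where $R$ is the horizon radius, and he examined its sign numerically in one flat model. Bamba and Geng \cite{BG} obtained a GSL in a different setting, in which the torsion terms are counted as part of the thermal fluid.

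The flat problem without interaction is now understood. The entropy that reproduces the Friedmann equations is
\begin{equation}
S_A=\frac{1}{4G}\int\Gamma\,dA,\qquad \Gamma\equiv f'+2Tf'',
\label{flatS}
\end{equation}
and it gives $T_A\dot S_{Total}=4\pi\Gamma\dot H^2/H^4$. This was shown by Rao, Liu and Geng \cite{Rao} and by Azhar and Karami \cite{AK} for $f(Q)$ gravity, whose flat background equations in the coincident gauge are those of $f(T)$ gravity (see also Ref.~\cite{NOP}). Reference \cite{AK} follows a prescription of Heydari \textit{et al.}, in which the Clausius relation is integrated along the solution. We shall see that this prescription fails to give a general GSL as soon as $k\neq0$ and $f''\neq0$.

Here we solve the non-flat problem by treating the horizon entropy as the unknown of the GSL inequality. Result 1 extends the perfect-square law to curved, interacting universes and identifies the largest admissible entropy. Result 2 decides, at arbitrary curvature, when an admissible entropy exists. Result 3 gives an entropy in closed form with an explicit range of validity, and Result 4 shows that $Af'/4G$ must be corrected. The idea of characterizing extremal entropies by an optimization over processes comes from Willems \cite{Willems} (see also Ref.~\cite{LY}). Our tools are the field theory of Weierstrass \cite{GF} and the stable-manifold construction used in optimal control \cite{Lukes}.

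Section \ref{f} sets up the background equations, and Section \ref{g} derives the four results. Section \ref{e} treats the exponential model, and Section \ref{conclu} concludes. We use $c=\hbar=8\pi G=1$.

\section{Interacting $f(T)$ gravity with curvature}\label{f}

We take the action $I=\int d^4x\sqrt{-g}\,[f(T)/2+L_m]$, with $f$ smooth on an interval of negative $T$. Primes denote $d/dT$, and
\begin{equation}
\eta\equiv Tf'',\qquad \Gamma=f'+2\eta .
\end{equation}
The real homogeneous and isotropic teleparallel geometries are known \cite{FF,Hohmann,Coley}. In our sign convention, Eqs.~(21), (22), (27) and (28) of Ref.~\cite{Coley} read
\begin{align}
k=+1:&\quad T=-6(H^2-v), & \rho&=\tfrac12 f+6H^2f', & v&=1/a^2,\label{closed}\\
k=-1:&\quad T=-6(H+v)^2, & \rho&=\tfrac12 f+6H(H+v)f', & v&=\epsilon/a .\label{open}
\end{align}
Here $\rho$ is the matter density, and $\epsilon=\pm1$ labels two open branches. The flat universe is the case $v=0$ of each branch. Note that the expression $T=-6(H^2+k/a^2)$ used in Ref.~\cite{Herrera} agrees with these only for $k=0$.

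We consider expanding universes with $T<0$ that have an apparent horizon, of radius $R=(H^2+k/a^2)^{-1/2}$. On a given branch, a \emph{state} is a pair $(\ell,v)$ with $\ell=\ln R$. With $N=\ln a$,
\begin{equation}
\frac{d\ell}{dN}=\frac{\dot R}{HR}\equiv x,\qquad \frac{dv}{dN}=-nv,
\end{equation}
where $n=2$ in the closed case and $n=1$ in the open case. The deceleration parameter is $q=(x-1)/(HR)^2$.

All branches can be treated together by means of
\begin{equation}
r=-\frac{TR^2}{6},\qquad \delta=r-1 .
\end{equation}
Equations (\ref{closed}) and (\ref{open}) give
\begin{equation}
\delta=-\frac{2R^2}{a^2}\quad(k=+1),\qquad
r=\frac{H+v}{H-v},\quad \frac{\delta^2}{r}=\frac{4R^2}{a^2}\quad(k=-1),
\label{delta}
\end{equation}
and in both cases the Friedmann equation becomes
\begin{equation}
\rho=\frac12(f-Tf')+\frac{3f'}{R^2}.
\label{rho}
\end{equation}
Near $v=0$, $\delta$ is a smooth function of $(\ell,v)$ for both signs of $v$, and it can replace $v$ as a coordinate. We also define
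\begin{equation}
j=\begin{cases}1,&k=+1,\\ r/(1+r),&k=-1,\end{cases}
\qquad \omega=\frac{j\delta}{r},\qquad g=\frac{r+3}{j}.
\end{equation}
Differentiating Eq.~(\ref{delta}) and $T=-6r/R^2$, we obtain
\begin{equation}
\frac{d\delta}{dN}=2(x-1)j\delta,\qquad
\frac{dT}{dN}=-2TX,\qquad X\equiv(1-\omega)x+\omega .
\label{kin}
\end{equation}
Then Eq.~(\ref{rho}) shows that $h\equiv-\frac13\,d\rho/dN$ is given by
\begin{equation}
R^2h=2f'x+2(1+r)\eta X .
\label{h}
\end{equation}
Its value at $x=2$ will be important:
\begin{equation}
\mathcal E\equiv R^2h\big|_{x=2}=
\begin{cases}4f'+2\eta\,(1+r)^2/r,&k=+1,\\ 4f'+2\eta\,(r+3),&k=-1.\end{cases}
\label{E}
\end{equation}
On flat states $\mathcal E=4\Gamma$.

The interaction is introduced through
\begin{equation}
\dot\rho+3H(\rho+p)=Q,\qquad Q=3\gamma H(\rho+p),\qquad
\mu\equiv\frac{1+\gamma}{1-\gamma},
\label{Q}
\end{equation}
so that $h=(1-\gamma)(\rho+p)$. The coupling $\gamma\neq1$ may depend on time, and $|\gamma|<1$ is equivalent to $\mu>0$. Exchanges among several matter components cancel in the total $Q$.

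The $f(T)$ field equations conserve their source identically. A nonzero $Q$ therefore requires an additional pressure $-Q/3H$ in the second Friedmann equation. One may assign it to the torsion fluid, as in the effective equation of state of Ref.~\cite{Herrera}, or regard it as a creation pressure \cite{CLW}. In both cases the dynamics is given by Eqs.~(\ref{rho}) and (\ref{Q}). The formula for $\dot T$ in Ref.~\cite{Herrera} omits this pressure; for $k=0$ it implies $\dot\rho+3H\rho=0$. Equations (\ref{h}) and (\ref{Q}) retain the effect of $Q$ on the expansion.

We do not fix an equation of state. Every curve $\ell(N)$, with any $\gamma(N)$, is then a solution: Eq.~(\ref{rho}) gives its density and Eq.~(\ref{Q}) its pressure. We call such a solution a \emph{history}.

\section{The GSL in interacting $f(T)$ gravity}\label{g}

As in Refs.~\cite{KAR,Herrera,Rao,AK}, the horizon has the temperature \cite{CK}
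\begin{equation}
T_A=\frac{1}{2\pi R}\left(1-\frac x2\right),
\end{equation}
and we require $T_A>0$, that is, $x<2$. The matter obeys the Gibbs equation $T_A\,dS_m=d(\rho V)+p\,dV$, with $V=4\pi R^3/3$. Using Eq.~(\ref{Q}) and $2/(1-\gamma)=1+\mu$, we find
\begin{equation}
\frac{dS_m}{dN}=8\pi^2L,\qquad
L(\ell,v,x)=R^4h\left(\frac{\mu x}{2-x}-1\right).
\label{L}
\end{equation}
Let the horizon entropy be any $C^1$ function of the state, $S_A=8\pi^2s(\ell,v)$. The area law is $s=R^2$. For $S_{Total}=S_A+S_m$ we get
\begin{equation}
T_A\dot S_{Total}=2\pi HR\,\Sigma,
\end{equation}
\begin{equation}
\Sigma=\frac{2-x}{R^2}\left(\frac{ds}{dN}+L\right)
=\mu xR^2h+(2-x)\left(\frac1{R^2}\frac{ds}{dN}-R^2h\right).
\label{Sigma}
\end{equation}
Here $ds/dN=xs_\ell-nvs_v$, with subscripts denoting partial derivatives. At each state, $\Sigma$ is therefore a polynomial of degree at most two in $x$, and it is affine in $\mu$.

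We say that $s$ \emph{obeys the GSL} on a set of states if $\Sigma\geq0$ there for all $x<2$ and all allowed $\gamma$. For $f=T$ and $s=R^2$ one has $\Sigma=2\mu x^2$, so general relativity meets this requirement when $|\gamma|<1$. The Clausius prescription $ds/dN=R^4h$ gives $\Sigma=\mu xR^2h$. By Eq.~(\ref{h}), this changes sign at $x=0$ whenever $\eta\omega\neq0$.

\medskip\noindent\textit{A family of trial entropies.}
We start from
\begin{equation}
\bar s=f'R^2+18\int\frac{f''(T)}{T}\,dT .
\label{sbar}
\end{equation}
Equations (\ref{kin}) and (\ref{h}) give
\begin{align}
\frac1{R^2}\frac{d(f'R^2)}{dN}-R^2h&=-2(2+r)\eta X,\label{Wald}\\
\frac1{R^2}\frac{d\bar s}{dN}-R^2h&=2\left(\frac3r-2-r\right)\eta X=-2g\omega\eta X .\label{defect}
\end{align}
On flat states $\bar s_\ell=2\Gamma R^2$, so $\bar s$ extends the entropy (\ref{flatS}). There $\Sigma=2\mu\Gamma x^2$, or
\begin{equation}
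T_A\dot S_{Total}=\frac{\pi}{\Gamma H^4}\left[(\rho+p)^2-\Big(\frac{Q}{3H}\Big)^2\right]\qquad(k=0).
\label{flat}
\end{equation}
For dust with $\gamma=c^2$ and $f=T$, this is $9\pi(1-c^4)$. It replaces the value $\pi(9+12c^2)$ of Ref.~\cite{Herrera}.

Now let $\kappa(\ell)$ be smooth and put
\begin{equation}
s^{(\kappa)}=\bar s-\kappa\,\delta^2R^2 .
\end{equation}
From Eqs.~(\ref{kin}), (\ref{Sigma}) and (\ref{defect}),
\begin{align}
\Sigma^{(\kappa)}={}&2\mu f'x^2+2\eta X\big[\mu(1+r)x-(2-x)g\omega\big]\nonumber\\
&+\delta^2(2-x)\big[4j\kappa-(2\kappa+4j\kappa+\kappa_\ell)x\big].
\label{Sk}
\end{align}
For small $\delta$ we have $j=n/2+O(\delta)$, $g=8/n+O(\delta)$ and $\omega=n\delta/2+O(\delta^2)$. Hence
\begin{align}
\Sigma^{(\kappa)}={}&\big[2\mu\Gamma+O(\delta)\big]x^2
-\big[2(8-n\mu)\eta\delta+O(\delta^2)\big]x\nonumber\\
&+4n(\kappa-2\eta)\delta^2+O(\delta^3),
\end{align}
where $\eta$ and $\Gamma$ may be evaluated at $T=-6/R^2$. The remainders are independent of $x$ and locally uniform in $\ell$. If $\mu>0$ and $\Gamma>0$, the minimum over all real $x$ and its position are
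\begin{equation}
\min_x\Sigma^{(\kappa)}=4n(\kappa-\kappa_*)\delta^2+O(\delta^3),\qquad
x_{\min}=\frac{(8-n\mu)\eta}{2\mu\Gamma}\,\delta+O(\delta^2),
\label{min}
\end{equation}
where
\begin{equation}
\kappa_*(\ell,\mu)=2Tf''+\frac{(8-n\mu)^2}{8n\mu}\,\frac{(Tf'')^2}{f'+2Tf''}\,\bigg|_{T=-6/R^2}.
\label{kstar}
\end{equation}
Adding a smooth term of order $\delta^3$ to the entropy changes the coefficients of $\Sigma$ by $O(\delta^3)$, and so leaves Eq.~(\ref{min}) unchanged.

\medskip\noindent\textit{The optimal entropy.}
We now make the minimum of $\Sigma$ vanish exactly. Fix a branch, a constant $|\gamma|<1$, and a compact interval $J$ of values of $\ell$ on whose flat states $\Gamma>0$. We regard $L$ in Eq.~(\ref{L}) as a Lagrangian for $\ell(N)$. Since $h$ is affine in $x$,
\begin{equation}
L=\frac{2\mu R^2\mathcal E}{2-x}+(\text{terms affine in }x).
\label{pole}
\end{equation}
Thus $L_{xx}>0$ near $v=x=0$, and the Euler--Lagrange equation takes the regular form
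\begin{equation}
\frac{dx}{dN}=F(\ell,v,x)\equiv\frac{L_\ell-xL_{x\ell}+nvL_{xv}}{L_{xx}} .
\label{EL}
\end{equation}
At $v=0$ we have $L=2\Gamma R^2[\mu x^2/(2-x)-x]$, so $F(\ell,0,x)=O(x^2)$. It follows that
\[
\Phi(\ell,v,z)=F(\ell,v,vz)/v
\]
extends smoothly to $v=0$, and that $\Phi(\ell,0,z)=\Phi_0(\ell)$ does not depend on $z$. With $x=vz$, the extremals satisfy
\begin{equation}
\frac{d\ell}{dv}=-\frac zn,\qquad \frac{d(vz)}{dv}=-\frac{\Phi}{n}.
\label{ode}
\end{equation}

We need the extremals that tend to a flat state $\ell=\lambda$ as $v\to0$. Writing $\Lambda(\tau)=\ell(\tau v)$ and $Z(\tau)=z(\tau v)$ for $0\le\tau\le1$, we are led to
\begin{equation}
\begin{split}
&\Lambda(\tau)-\lambda+\frac vn\int_0^\tau Z(\sigma)\,d\sigma=0,\\
&Z(\tau)+\frac1n\int_0^1\Phi\big(\Lambda(\sigma\tau),\sigma\tau v,Z(\sigma\tau)\big)\,d\sigma=0 .
\end{split}
\label{int}
\end{equation}
The left sides define a smooth map on an open subset of $C[0,1]\times C[0,1]$, with parameters $(\lambda,v)$. At $v=0$ the solution is $\Lambda=\lambda$, $Z=-\Phi_0(\lambda)/n$. The linearization there is
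\[
(\Lambda_1,Z_1)\longmapsto
\Big(\Lambda_1,\;Z_1+\frac1n\frac{d\Phi_0}{d\ell}(\lambda)\int_0^1\Lambda_1(\sigma\tau)\,d\sigma\Big),
\]
which is triangular and has a bounded inverse. By the implicit function theorem and compactness, Eq.~(\ref{int}) has a locally unique solution for $|v|<v_0$ and $\lambda$ in an open interval containing $J$. This solution is smooth in $(\lambda,v)$.

Put $\ell(\lambda,v)=\Lambda(1)$ and $z(\lambda,v)=Z(1)$. For $0\le\tau_0\le1$, the pair $\Lambda(\tau_0\tau)$, $Z(\tau_0\tau)$ solves Eq.~(\ref{int}) with parameter $\tau_0v$. Uniqueness gives $\Lambda(\tau)=\ell(\lambda,\tau v)$ and $Z(\tau)=z(\lambda,\tau v)$, so each curve of constant $\lambda$ solves Eq.~(\ref{ode}). Since $\ell(\lambda,0)=\lambda$, after reducing $v_0$ these curves cover a neighborhood $U$ of $J\times\{0\}$ exactly once, and $(\lambda,v)$ are smooth coordinates on $U$. On $U$ we define
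\begin{equation}
\xi=vz,\qquad
s^{\rm opt}=\bar s(\lambda,0)+\int_N^\infty L\,dN
=\bar s(\lambda,0)+\int_0^vL\,\frac{d\tilde v}{n\tilde v},
\label{sopt}
\end{equation}
where the integral runs along the extremal through the state. Because $L$ vanishes at $v=x=0$, the last integrand is smooth, and so is $s^{\rm opt}$.

By Eq.~(\ref{EL}), $\partial_\lambda L=d(L_x\ell_\lambda)/dN$ on this family of curves. Therefore
\[
\partial_\lambda s^{\rm opt}=\bar s_\ell(\lambda,0)+L_x(\lambda,0,0)-L_x(\ell,v,\xi)\,\ell_\lambda .
\]
The first two terms are $2\Gamma R^2$ and $-2\Gamma R^2$ at the final state, so they cancel. Hence $s^{\rm opt}_\ell=-L_x(\xi)$. Also, $ds^{\rm opt}/dN=-L(\xi)$ when $x=\xi$. For an arbitrary history we then find, using Eq.~(\ref{pole}),
\begin{equation}
\frac{ds^{\rm opt}}{dN}+L(x)=L(x)-L(\xi)-(x-\xi)L_x(\xi)
=\frac{2\mu R^2\mathcal E\,(x-\xi)^2}{(2-x)(2-\xi)^2}.
\label{excess}
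\end{equation}
We take $v_0$ small enough that $\mathcal E>0$ and $\xi<2$ on $U$. Then $s^{\rm opt}$ obeys the GSL on $U$.

Let $s$ be any other entropy that obeys the GSL on $U$ for this $\gamma$. On flat states,
\[
\Sigma=x\big[2\mu\Gamma x+(2-x)(s_\ell/R^2-2\Gamma)\big].
\]
Both signs of $x$ are allowed, so $s_\ell=2\Gamma R^2$ there. We can thus fix the additive constant so that $s=\bar s$ on flat states. Integrating $ds/dN+L\geq0$ along an extremal up to $N=\infty$ then gives $s\le s^{\rm opt}$.

Suppose, moreover, that $s$ satisfies Eq.~(\ref{excess}) with some smooth $\tilde\xi$ that vanishes at $v=0$. The curves $x=\tilde\xi$ have bounded $d\ell/dv$, so those starting close to $J\times\{0\}$ stay in $U$ and end on a flat state. Along them $ds/dN+L=0$ and $ds^{\rm opt}/dN+L\geq0$. Integration gives $s^{\rm opt}\le s$, and the two entropies coincide.

Finally, expand $s^{\rm opt}=\bar s+c_1(\ell)\delta-\kappa(\ell)\delta^2R^2+O(\delta^3)$. At $x=0$ this gives $\Sigma=-2nc_1\delta/R^2+O(\delta^2)$, while Eq.~(\ref{excess}) gives $\Sigma=O(\delta^2)$. So $c_1=0$. As $\min_x\Sigma=0$, Eq.~(\ref{min}) yields $\kappa=\kappa_*$ and $\xi=x_{\min}$. We have proved the following.

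\medskip\noindent\textbf{Result 1.}
\textit{Let $\Gamma>0$ on a compact interval of flat states, and let $|\gamma|<1$ be constant. On each branch there are a neighborhood $U$ of this interval and smooth functions $s^{\rm opt}$ and $\xi$ on $U$, equal to $\bar s$ and $0$ on flat states, such that every history in $U$ satisfies}
\begin{equation}
T_A\dot S_{Total}=4\pi HR\;\frac{1+\gamma}{1-\gamma}\;\mathcal E
\left(\frac{x-\xi}{2-\xi}\right)^2\geq0 .
\label{main}
\end{equation}
\textit{Near the interval these properties determine $s^{\rm opt}$ uniquely. Every entropy obeying the GSL on $U$, after a constant is subtracted, equals $\bar s$ on flat states and is at most $s^{\rm opt}$ on $U$. With $\kappa_*$ given by Eq.~(\ref{kstar}),}
\begin{equation}
s^{\rm opt}=\bar s-\kappa_*\,\delta^2R^2+O(\delta^3),\qquad
\xi=\frac{(8-n\mu)\,Tf''}{2\mu\Gamma}\,\delta+O(\delta^2).
\label{exp}
\end{equation}

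Equation (\ref{main}) is exact in the curvature and in $f''$. For $f=T$ it reduces to the law of general relativity, with $s^{\rm opt}=R^2$ and $\xi=0$. Note that the comparison histories $x=\xi$ need not obey the null energy condition.

One may prefer an entropy that is determined by the gravitational theory alone, namely $s^{\rm opt}$ computed at $\gamma=0$. Suppose that $f''\neq0$ on the interval. When this entropy is used in an interacting universe, Eq.~(\ref{min}) gives
\[
\min_x\Sigma=4n\big[\kappa_*(\ell,1)-\kappa_*(\ell,\mu)\big]\delta^2+O(\delta^3)
=\frac{(\mu-1)(64-n^2\mu)}{2\mu\Gamma}\,\eta^2\delta^2+O(\delta^3).
\]
Since $\Sigma\geq0$ exactly at $\mu=1$ and $\Sigma$ is affine in $\mu$, the GSL holds near the flat states for every time-dependent coupling $0\le\gamma(t)\le\gamma_1$, provided that
\begin{equation}
\gamma_1<\frac{15}{17}\quad(k=+1),\qquad \gamma_1<\frac{63}{65}\quad(k=-1).
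\label{thr}
\end{equation}
The same formula shows that this entropy fails arbitrarily close to flatness if $-1<\gamma<0$, or if $\gamma$ lies between these thresholds and $1$.

\medskip\noindent\textit{Arbitrary curvature and interaction.}
Let $\mathcal K$ be any compact set of states of one branch, possibly containing flat states, on which $\mathcal E>0$. Let $\gamma(t)$ range over $[\gamma_-,\gamma_+]\subset(-1,1)$, with corresponding endpoints $\mu_\pm$. Choose a smooth $\kappa$ that exceeds both $\kappa_*(\ell,\mu_\pm)$ on the flat states of $\mathcal K$, and set
\begin{equation}
s=\bar s-\kappa\,\delta^2R^2-C\,v^4R^n,
\label{global}
\end{equation}
with a constant $C>0$. Since $d(v^4R^n)/dN=n(x-4)v^4R^n$,
\begin{equation}
\Sigma=\Sigma^{(\kappa)}+nC\,v^4R^{n-2}(2-x)(4-x).
\label{Sglobal}
\end{equation}
The last term is non-negative for $x<2$. As $\Sigma$ is affine in $\mu$, it suffices to treat $\mu=\mu_\pm$.

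By Eq.~(\ref{min}) and compactness, there is $v_1>0$ such that $\Sigma^{(\kappa)}\geq0$ for all $x$ at the states of $\mathcal K$ with $|v|\le v_1$. Next, at $x=2$ we have $\Sigma^{(\kappa)}=2\mu\mathcal E$, which has a positive lower bound on $\mathcal K$. Thus $\Sigma^{(\kappa)}\geq0$ on $\mathcal K$ for $x_1\le x\le2$, with some $x_1<2$. It remains to consider $x\le x_1$ and $|v|\geq v_1$. The coefficients of $\Sigma^{(\kappa)}$ are bounded, so in this range $|\Sigma^{(\kappa)}|\le M(2-x)(4-x)$ for some constant $M$. The last term of Eq.~(\ref{Sglobal}) then dominates when $C$ is large.

The hypotheses are also needed. For any entropy, Eq.~(\ref{Sigma}) gives $\Sigma\to2\mu\mathcal E$ as $x\to2$, so the GSL fails if $\mu\mathcal E<0$. Furthermore, at a curved state with $f''\neq0$, Eq.~(\ref{h}) gives $h\neq0$ at $x=0$. Hence $xh<0$ for some small $x$, and at this $x$ we have $\Sigma\to-\infty$ as $\mu\to+\infty$. In summary:

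\medskip\noindent\textbf{Result 2.}
\textit{If $\mathcal E>0$ on a compact set $\mathcal K$ of states and $[\gamma_-,\gamma_+]\subset(-1,1)$, then for large $C$ the entropy (\ref{global}) obeys the GSL on $\mathcal K$ for all pressures and all $\gamma(t)\in[\gamma_-,\gamma_+]$. Conversely, no entropy obeys the GSL at a state where one of the following holds:}
\begin{enumerate}
\item[(i)] \textit{$\mathcal E<0$, and some $|\gamma|<1$ is allowed;}
\item[(ii)] \textit{$\mathcal E>0$, and some $|\gamma|>1$ is allowed;}
\item[(iii)] \textit{$k\neq0$, $f''\neq0$, and $\gamma$ may approach $1$ from below.}
\end{enumerate}

In particular, suppose that $\mathcal E>0$ on $\mathcal K$ and that $\mathcal K$ contains a curved state with $f''\neq0$. An entropy obeying the GSL for all interactions with $|Q|\le3\gamma_0H|\rho+p|$ then exists if and only if $\gamma_0<1$. By Result 1, the lower bound on $\kappa$ cannot be reduced.

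\medskip\noindent\textit{An entropy in closed form.}
For many models $\bar s$ needs no correction. Let $f'>0$ and $\mu>0$. Equation (\ref{Sk}) with $\kappa=0$ reads
\[
\tfrac12\Sigma=\mu f'x^2+\eta\big[(1-\omega)x+\omega\big]\big[(\mu(1+r)+g\omega)x-2g\omega\big].
\]
This polynomial has constant term $-2\eta g\omega^2$ and discriminant
\[
\eta\,\omega^2\Big\{\eta\big[\mu(1+r)+(2-\omega)g\big]^2+8\mu gf'\Big\}.
\]
At a curved state it is therefore non-negative for all real $x$ if and only if
\begin{equation}
0\le-\frac{Tf''}{f'}\le\frac{8\mu g}{\big[\mu(1+r)+(2-\omega)g\big]^2}.
\label{crit}
\end{equation}
For $k=+1$ and $\frac12\le r\le1$, we have $g\geq\frac72$ and $(2-\omega)g=r+4+3/r\le\frac{21}2$. For $k=-1$ and $\frac12\le r\le2$, we have $g=r+4+3/r\geq7$ and $(2-\omega)g=(r+3)^2/r\le\frac{49}2$. In the two cases, the right side of Eq.~(\ref{crit}) is at least $1/16$ if
\[
\left(2\mu+\tfrac{21}2\right)^2\le448\mu,\qquad
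\left(3\mu+\tfrac{49}2\right)^2\le896\mu,
\]
respectively. Both inequalities hold at $\mu=1$ and $\mu=19$, and by convexity in between. Flat states are covered by Eq.~(\ref{flat}). Converting the ranges of $r$ into ranges of $\Omega_k=-k/(aH)^2$, we obtain:

\medskip\noindent\textbf{Result 3.}
\textit{The entropy $\bar s$ of Eq.~(\ref{sbar}) obeys the GSL, for all pressures and all $0\le\gamma(t)\le9/10$, at every state with}
\begin{equation}
f'>0,\qquad -\frac{f'}{16}\le Tf''\le0,\qquad -\frac13\le\Omega_k\le\frac19 .
\end{equation}

\medskip\noindent\textit{The entropy $Af'/4G$.}
For $s=f'R^2$, Eqs.~(\ref{Sigma}) and (\ref{Wald}) give
\begin{equation}
\Sigma=\mu xR^2h-2(2-x)(2+r)\eta X .
\label{SW}
\end{equation}
Call a flat state with $\rho=0$, $f'>0$ and $\Gamma>0$ a \emph{regular de Sitter vacuum}. Near it, $(\rho,v)$ are coordinates, because $\rho_\ell=-6\Gamma/R^2\neq0$. For dust with constant $\gamma<1$ we have $\rho\propto a^{-3(1-\gamma)}$ and $v\propto a^{-n}$, so all nearby dust solutions converge to the vacuum. Solving Eq.~(\ref{h}) for $X$,
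\[
X=\frac{(1-\omega)R^2h+2f'\omega}{2\,[f'+(1-\omega)(1+r)\eta]} .
\]
Hence $X$ and $x$ tend to zero, and
\begin{equation}
\Sigma=-\frac{6\eta}{\Gamma}\big(R^2h+2f'\omega\big)+o\big(R^2h+|\omega|\big).
\end{equation}
In a flat universe $\omega=0$ and $h>0$. In a curved universe with $\gamma<1/3$, $h$ decays faster than $|\omega|\sim a^{-n}$. Also, $\omega$ is negative for $k=+1$ and has the sign of $\epsilon$ for $k=-1$. This fixes the sign of $\Sigma$ at late times.

\medskip\noindent\textbf{Result 4.}
\textit{Take $S_A=Af'/4G$, and a dust solution with constant $-1<\gamma<1/3$ that tends to a regular de Sitter vacuum with $f''\neq0$. The total entropy decreases at all sufficiently late times if, at the vacuum, $Tf''>0$ and $k=0$, or $Tf''<0$ and $k=+1$, or $\epsilon\,Tf''>0$ and $k=-1$.}

\medskip
Thus neither sign of $f''$ avoids a violation, however small $f''$ is.

\section{An example: the exponential model}\label{e}

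We take the model and the parameters of Ref.~\cite{Herrera}, which come from the fit of Ref.~\cite{WY}:
\begin{equation}
f=T-bT(1-e^{y}),\qquad y=\beta\frac{T_0}{T},\qquad Q=3c^2H\rho,\qquad p=0,
\end{equation}
with $T_0=-6H_0^2$, $\beta=-0.02$, $b=-37.5$ and $\Omega_{m0}=0.272$. Here $\gamma=c^2$, and
\[
f'=1-b\,[1-(1-y)e^y],\qquad Tf''=b\,y^2e^y .
\]
The integral in Eq.~(\ref{sbar}) is elementary. Restoring $G$, we find
\begin{equation}
S_A=\frac{Af'}{4G}+\frac{3\pi b}{G\beta H_0^2}\Big[(y^2-2y+2)e^y-2\Big].
\label{Sex}
\end{equation}
The constant is chosen so that $S_A$ approaches $A/4G$ at early times. At $T=T_0$ the second term is about $-1.5\%$ of the first.

Equations (\ref{rho}) and (\ref{Q}) become
\begin{equation}
\frac{f'}{R^2}=H_0^2\left[\Omega_{m0}\Big(\frac{a}{a_0}\Big)^{-3(1-c^2)}+\frac34e^y\right],
\label{Fex}
\end{equation}
where $a_0$ is defined by $\rho(a_0)=3\Omega_{m0}H_0^2$. We assume $0\le c^2\le1/3$ and $|k|/(a_0H_0)^2\le0.005$, and consider the region
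\[
\mathcal D:\qquad T/T_0>\tfrac12,\qquad \tfrac34<r<\tfrac43,
\]
which contains the present universe. In its closure $-0.04\le y<0$. Since $0\le1-(1-y)e^y\le y^2/2$ for $y\le0$, we have there
\begin{equation}
1\le f'\le1.03,\qquad -0.06\le Tf''<0,\qquad e^y\geq0.96 .
\label{bounds}
\end{equation}
Result 3 therefore applies throughout $\mathcal D$.

A solution cannot reach the boundary of $\mathcal D$ in either direction of time. For $k\neq0$, keep the first term of Eq.~(\ref{Fex}) when $a\le a_0$ and the second when $a\geq a_0$. This gives
\[
\frac{a^2}{R^2}\geq\frac{0.272}{1.03}\,a_0^2H_0^2>50 .
\]
By Eq.~(\ref{delta}), $|\delta|<1/25$ for $k=+1$. For $k=-1$ we get $\delta^2/r<2/25$, whereas $\delta^2/r=1/12$ at $r=3/4$ and $r=4/3$. For every $k$,
\[
\frac{T}{T_0}=\frac{r}{R^2H_0^2}\geq\frac34\cdot\frac{0.72}{1.03}>\frac12 .
\]
By Eq.~(\ref{bounds}), the coefficient of $x$ in Eq.~(\ref{h}) has a positive lower bound in $\mathcal D$, so the solution continues for all $0<a<\infty$. Moreover, $R^2h\le R^2\rho<3f'<\mathcal E$. Hence $x<2$, and $T_A$ is always positive.

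We conclude that, with the entropy (\ref{Sex}), the total entropy never decreases from the big bang to the infinite future. This holds in the flat, the closed and both open cases.

These solutions tend to the de Sitter vacuum at $T/T_0\approx0.72$, where $Tf''<0$. If $Af'/4G$ is used instead and $c^2<1/3$, Result 4 shows that all the closed solutions, and the open ones with $\epsilon=-1$, violate the GSL at late times. The flat ones do not, since Eq.~(\ref{SW}) is positive for $\omega=0$, $\eta<0$ and $0<x<2$. The future violations reported for the flat model in Ref.~\cite{Herrera} lie beyond the de Sitter vacuum, at values of $T$ that these solutions never reach.

\section{Conclusions}\label{conclu}

We have extended the perfect-square form of the GSL from flat universes to open and closed universes in interacting $f(T)$ gravity. The entropy that achieves this, Eq.~(\ref{sopt}), is unique and is the largest one that the GSL permits. Its leading curvature correction is given by Eqs.~(\ref{kstar}) and (\ref{exp}). The optimal entropy of the non-interacting theory remains valid when energy flows into matter, up to the sharp thresholds (\ref{thr}).

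At arbitrary curvature, the flat condition $f'+2Tf''>0$ is replaced by $\mathcal E>0$, with $\mathcal E$ given by Eq.~(\ref{E}). The admissible bounds on the interaction are $|Q|\le3\gamma_0H|\rho+p|$ with $\gamma_0<1$. The entropy $Af'/4G$ fails even for dust. For the exponential model, a small correction in closed form restores the GSL for the whole cosmic history.

These results concern homogeneous and isotropic backgrounds. They rest on the usual assumption that matter and horizon share the temperature $T_A$, and our entropies are obtained from the second law, without a microscopic derivation. The optimal entropy has been constructed in a neighborhood of the flat states. Outside it, Result 2 gives existence but not optimality. We have not treated the borderline cases $\mathcal E=0$ and $\gamma_-=-1$.

\begin{thebibliography}{99}
\bibitem{ft} G. R. Bengochea and R. Ferraro, Phys. Rev. D \textbf{79}, 124019 (2009); E. V. Linder, Phys. Rev. D \textbf{81}, 127301 (2010).
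\bibitem{Jamil} M. Jamil, E. N. Saridakis and M. R. Setare, Phys. Rev. D \textbf{81}, 023007 (2010), arXiv:0910.0822.
\bibitem{Miao} R.-X. Miao, M. Li and Y.-G. Miao, JCAP \textbf{11}, 033 (2011), arXiv:1107.0515.
\bibitem{KAR} K. Karami and A. Abdolmaleki, JCAP \textbf{04}, 007 (2012), arXiv:1201.2511.
\bibitem{Ghosh} R. Ghosh, A. Pasqua and S. Chattopadhyay, arXiv:1207.6024.
\bibitem{Herrera} R. Herrera, \textit{The generalized second law of thermodynamics for the interacting in $f(T)$ gravity}, arXiv:1401.8283.
\bibitem{BG} K. Bamba and C.-Q. Geng, JCAP \textbf{11}, 008 (2011), arXiv:1109.1694.
\bibitem{Rao} H. Rao, C. Liu and C.-Q. Geng, \textit{Thermodynamic of the $f(Q)$ universe}, arXiv:2406.09036.
\bibitem{AK} N. Azhar and K. Karami, \textit{Generalized second law of thermodynamics in $f(Q)$ symmetric teleparallel gravity}, arXiv:2611.10604. Section II of this paper reviews the prescription of Heydari \textit{et al.}
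\bibitem{NOP} S. Nojiri, S. D. Odintsov, T. Paul and S. SenGupta, \textit{Modified gravity as entropic cosmology}, arXiv:2503.19056.
\bibitem{Willems} J. C. Willems, Arch. Ration. Mech. Anal. \textbf{45}, 321 (1972).
\bibitem{LY} E. H. Lieb and J. Yngvason, Proc. R. Soc. A \textbf{469}, 20130408 (2013).
\bibitem{GF} I. M. Gelfand and S. V. Fomin, \textit{Calculus of Variations} (Prentice-Hall, 1963).
\bibitem{Lukes} D. L. Lukes, SIAM J. Control \textbf{7}, 75 (1969).
\bibitem{FF} R. Ferraro and F. Fiorini, Phys. Lett. B \textbf{702}, 75 (2011), arXiv:1103.0824.
\bibitem{Hohmann} M. Hohmann, L. J\"arv, M. Kr\v{s}\v{s}\'ak and C. Pfeifer, Phys. Rev. D \textbf{100}, 084002 (2019); M. Hohmann, arXiv:2008.12186.
\bibitem{Coley} A. A. Coley, R. J. van den Hoogen and D. D. McNutt, \textit{Symmetric teleparallel geometries}, arXiv:2205.10719.
\bibitem{CLW} M. O. Calv\~ao, J. A. S. Lima and I. Waga, Phys. Lett. A \textbf{162}, 223 (1992).
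\bibitem{CK} S. A. Hayward, Class. Quantum Grav. \textbf{15}, 3147 (1998); R.-G. Cai and S. P. Kim, JHEP \textbf{02}, 050 (2005).
\bibitem{WY} P. Wu and H. Yu, Phys. Lett. B \textbf{693}, 415 (2010).
\end{thebibliography}

\end{document}
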